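\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bK}{\mathbf K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\avg}{\operatorname{avg}}

\title{A Liouville theorem for stationary Schr\"odinger operators in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Caffarelli and Nirenberg asked whether a bounded solution of a nonnegative Schr\"odinger operator on $\R^d$ must have constant sign. This is true for $d\le2$ and false for $d\ge3$. We prove that it is almost surely true in every dimension, under every translation-invariant law of the coefficients. In fact, the solutions of growth $o(|x|/\sqrt{\log|x|})$ have constant sign and form a space of dimension at most one. We assume no mixing, and we do not assume that a stationary ground state exists. The growth rate is sharp up to logarithms: for $d\ge3$ there is an ergodic operator with infinitely many independent positive solutions of growth $O(|x|\log^{11}|x|)$. If there is a square integrable stationary ground state, the solutions of at most linear growth form a space of dimension at most $d+1$. A limit-periodic example shows that ``almost surely'' cannot be omitted.
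\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $\Lambda\ge1$. We consider the equation
\begin{equation}\label{eq}
P\psi:=-\nabla\cdot(A\nabla\psi)+V\psi=0\qquad\text{in }\R^d,
\end{equation}
where $A$ is a measurable symmetric matrix function, $V$ is real and measurable, and
\begin{equation}\label{bounds}
\Lambda^{-1}I\le A\le\Lambda I,\qquad |V|\le\Lambda .
\end{equation}
Solutions are real weak solutions in $H^1_{\rm loc}$; they are continuous. Let $\lambda_0(P)$ be the bottom of the spectrum of $P$ in $L^2(\R^d)$. We call $P$ \emph{nonnegative} if $\lambda_0(P)\ge0$. By the Allegretto--Piepenbrink theorem, this holds if and only if \eqref{eq} has a positive solution.

\begin{definition}
Let $(T_x)_{x\in\R^d}$ be a measurable, measure preserving action of $\R^d$ on a probability space $(\Omega,\Prob)$. A random field is \emph{stationary} if it has the form $f(x)=f(T_x\omega)$. We use the same letter for the field and for the function on $\Omega$. The operator $P=P_\omega$ is \emph{stationary} if $A$ and $V$ are, and \emph{ergodic} if, in addition, the action is ergodic. A \emph{stationary ground state} is a stationary positive solution $\varphi$ of \eqref{eq} with $\E\varphi^2=1$.
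\end{definition}

Periodic and almost periodic operators are ergodic, with Haar measure on the hull. So are the usual bounded random models, after a uniform random shift of the lattice. A stationary ground state need not exist, even for an almost periodic operator with a slowly growing positive solution (Example~\ref{ex}).

We are concerned with three problems. The first two come from the work of Berestycki, Caffarelli and Nirenberg on De Giorgi's conjecture.

\begin{problem}[\cite{BCN}]\label{p1}
If $-\Delta+V$ has a bounded solution that changes sign, is $\lambda_0(-\Delta+V)<0$?
\end{problem}

\begin{problem}[\cite{BCN,GG}]\label{p2}
Let $\sigma>0$ and $\nabla\cdot(\sigma^2\nabla h)=0$ in $\R^d$. If $\sigma h$ is bounded, is $h$ constant?
\end{problem}

\begin{problem}\label{p3}
How many independent solutions of a given growth can a nonnegative operator have?
\end{problem}

The answer to Problems~\ref{p1} and~\ref{p2} is affirmative for $d\le2$ \cite{BCN,GG}. It is negative for $d\ge7$ \cite{GG}, and indeed for all $d\ge3$ \cite{Ba}. Pinchover traced the positive answer to the criticality of the Laplacian in low dimensions.

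\begin{theorem}[\cite{Pi}]\label{thmPi}
Let $P_1$ be critical, with Agmon ground state $\varphi_1$, and let $P_0$ be nonnegative. If $P_0\psi\le0$, $\psi_+\ne0$ and $\psi_+^2A_0\le C\varphi_1^2A_1$, then $P_0$ is critical and $\psi$ is its ground state.
\end{theorem}

For $d\ge3$ this theorem, used with a Hardy operator, requires the decay $\psi_+=O(|x|^{(2-d)/2})$. So it says nothing about general bounded solutions. The higher-dimensional cases of De Giorgi's conjecture were recently obtained by nonlinear methods \cite{CFFFS,LLWWWW,OA}, which do not concern the linear problems above.

For periodic operators, Problem~\ref{p3} is solved by the Liouville theorems of Avellaneda and Lin \cite{AL}, Moser and Struwe \cite{MS}, and Kuchment and Pinchover \cite{KP}. At the bottom of the spectrum, the solutions of a given polynomial growth are as numerous as the harmonic polynomials of that growth.

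In random media, the results known to us concern operators without a potential. Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} used entropy to exclude nonconstant sublinear harmonic functions on diffusive stationary graphs of polynomial growth. Ganguly, Lee and Peres \cite{GLP} removed the diffusivity assumption. Harmonic functions of linear growth have been counted under volume doubling and a Poincar\'e inequality \cite{BDKY}, under uniform ellipticity \cite{GNO}, and under moment conditions on the coefficients and their inverses \cite{BFO}. In all these works the environment seen from the diffusion has an invariant probability measure. For a Schr\"odinger operator, the corresponding measure is $\varphi^2\,\Prob$, and it is available only when a stationary ground state exists.

Our main result needs no such measure.

\begin{theorem}\label{main}
Let $d\ge1$, and let $P$ be stationary and almost surely nonnegative. Then, for almost every $\omega$, the solutions of \eqref{eq} satisfying
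\begin{equation}\label{growth}
\psi(x)=o\bigl(|x|/\sqrt{\log|x|}\bigr)\qquad\text{as }|x|\to\infty
\end{equation}
form a space of dimension at most one, and a nonzero solution of this kind has no zeros.
\end{theorem}

Thus, in every dimension, the counterexamples to Problem~\ref{p1} form a null set for every translation-invariant probability measure. There is also a consequence for a single, arbitrary potential.

\begin{corollary}\label{cor}
Let $d\ge1$.
\begin{itemize}
\item[(i)] Let $P$ be stationary. For almost every $\omega$, if \eqref{eq} has a sign-changing solution satisfying \eqref{growth}, then $\lambda_0(P_\omega)<0$.
\item[(ii)] Let $\sigma>0$ be a $C^2$ stationary ergodic field with $|\Delta\sigma|\le\Lambda\sigma$. Then the answer to Problem~\ref{p2} is almost surely affirmative.
\item[(iii)] Let $V\in L^\infty(\R^d)$, $-\Delta+V\ge0$, and $\varepsilon>0$. Let $Z$ be the set of $z$ for which some solution with $|\psi|\le1$ takes a value $\ge\varepsilon$ and a value $\le-\varepsilon$ in $\overline{B_1(z)}$. The solution may depend on $z$. Then $\sup_y|Z\cap B_R(y)|=o(R^d)$ as $R\to\infty$.
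\end{itemize}
\end{corollary}

The Laplacian shows that \eqref{growth} cannot be replaced by linear growth. At that borderline we have the following alternative.

\begin{theorem}\label{linear}
Let $P$ be ergodic and almost surely nonnegative.
\begin{itemize}
\item[(i)] Suppose $P$ has a stationary ground state $\varphi$. Then, almost surely, every solution of growth $o(|x|)$ is a multiple of $\varphi$, and the solutions of growth $O(|x|)$ form a space of dimension at most $d+1$.
\item[(ii)] Otherwise, almost surely, there is no nonzero bounded solution, and every solution of growth $O(|x|)$ satisfies $\int_{B_R}\psi^2=o(R^{d+2})$.
\end{itemize}
\end{theorem}

Part (i) requires no integrability of $1/\varphi$. The next theorem shows that just above linear growth the analogy with periodic operators breaks down completely. It also shows that the exceptional set in Theorem~\ref{main} can be nonempty even for almost periodic operators.

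\begin{theorem}\label{sharp}
Let $d\ge3$.
\begin{itemize}
\item[(i)] There is a nonnegative ergodic operator $-\Delta+V$, with $V$ smooth and bounded, that almost surely has infinitely many linearly independent positive solutions of growth $O(|x|\log^{11}|x|)$.
\item[(ii)] There is a smooth limit-periodic $V$ such that $-\Delta+V$ is nonnegative and has a bounded sign-changing solution.
\end{itemize}
\end{theorem}

So for $d\ge3$, the largest possible dimension of the space of solutions of growth $O(|x|^\alpha)$ is one for $0\le\alpha<1$ and infinite for $\alpha>1$. We do not settle the case of exactly linear growth without a stationary ground state, and we obtain no new case of De Giorgi's conjecture.

The use of entropy to prove Liouville theorems goes back to Avez, Derriennic, and Kaimanovich and Vershik; see \cite{KV}. The idea of bounding the increments of a harmonic function by increments of entropy is taken from \cite{EK,BDKY}. The trace argument for Theorem~\ref{linear} is in the spirit of Li and Tam \cite{LT}. The main new point is Lemma~\ref{key}. The heat semigroup of $P$ does not conserve mass, so the entropy increments do not telescope. We instead regard the entropy as a supersolution of the heat equation on $\Omega$ and bound its energy by the nonnegativity of $P$.

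Section~\ref{secpre} contains preliminary results. Section~\ref{secpf} proves Theorems~\ref{main} and~\ref{linear} and Corollary~\ref{cor}. Section~\ref{secex} proves Theorem~\ref{sharp}, and Section~\ref{secopen} poses two open problems.

\section{Preliminary results}\label{secpre}

In this section $P$ is stationary and almost surely nonnegative. Constants $c,C$ depend only on $d$ and $\Lambda$ unless indicated otherwise. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.

Let $k_t(x,y)$ be the kernel of $e^{-tP}$, and put $k=k_1$ and $K=e^{-P}$. We use the following classical facts \cite{Ar,Da}.
\begin{itemize}
\item[(H1)] The kernel is symmetric, continuous and positive. It satisfies
\[
k_t(x,y)\le Ct^{-d/2}e^{\Lambda t-|x-y|^2/(Ct)},\qquad \int k_t(x,y)\dd y\ge e^{-\Lambda t},
\]
and $k(x,y)\ge c$ for $|x-y|\le1$.
\item[(H2)] A positive solution satisfies Harnack's inequality $\psi(y)\le Ce^{C|x-y|}\psi(x)$. Every solution of at most exponential growth satisfies $K\psi=\psi$, by uniqueness for the Cauchy problem.
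\item[(H3)] Since $P\ge0$, for each $v\in\R^d$ the operator with kernel $k_t(x,y)e^{v\cdot(y-x)}$ has norm at most $e^{\Lambda|v|^2t}$ on $L^2(\R^d)$.
\end{itemize}
For $f\in L^2(\Omega)$ define $\bK f=\int k(0,y)f(y)\dd y$. The stationary field corresponding to $\bK f$ is $Kf$.

\begin{lemma}\label{transfer}
The operator $\bK$ is self-adjoint and $0\le\bK\le1$. For $\rho\in L^2(\Omega)$ and $s\ge0$,
\begin{equation}\label{moment}
\Bigl\|\int k_n(0,y)e^{s|y|}\rho(y)\dd y\Bigr\|\le 2d\,e^{d\Lambda s^2n}\|\rho\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(x,y)=k_t(x,y)e^{v\cdot(y-x)}$ and $f,g\in L^2(\Omega)$. By stationarity,
\[
\frac1{|B_R|}\E\int_{B_R}\int_{B_R}g(x)\ell(x,y)f(y)\dd y\dd x
=\int\E[g(0)\ell(0,y)f(y)]\frac{|B_R\cap(B_R-y)|}{|B_R|}\dd y.
\]
By (H1), the right side tends to $\langle g,\int\ell(0,y)f(y)\dd y\rangle$ as $R\to\infty$. Hence symmetry, nonnegativity and norm bounds pass from $L^2(\R^d)$ to $L^2(\Omega)$. For \eqref{moment}, apply (H3) with $v=\pm s\sqrt d\,e_i$, and use $e^{s|y|}\le\sum_{i,\pm}e^{\pm s\sqrt d\,y_i}$.
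\end{proof}

\begin{lemma}\label{fixed}
Let $P$ be ergodic. If $P$ has a stationary ground state $\varphi$, then $\ker(1-\bK)=\R\varphi$. Otherwise $\ker(1-\bK)=\{0\}$.
\end{lemma}

\begin{proof}
If $\bK f=f$, then $\bK|f|\ge|f|$. Equality holds because $\bK$ is a contraction, so $f_+$ and $f_-$ are fixed too. Since $k>0$, the set where a nonnegative fixed function is positive is invariant. By ergodicity, each nonzero fixed function therefore has a strict sign, and the kernel has dimension at most one.

By (H2), a stationary ground state is fixed. Conversely, let $f>0$ be fixed. The kernel $k_{1/m}$ defines a nonnegative self-adjoint $m$th root of $\bK$, which also fixes $f$. So the continuous solution $\int k_t(x,y)f(y)\dd y$ of the heat equation of $P$ is independent of $t$. It is a stationary positive solution of \eqref{eq}.
\end{proof}

For probability densities $p,q$, let $D(p\,|\,q)=\int p\log(p/q)$.

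\begin{lemma}\label{CR}
If $\int g^2(p+q)<\infty$, then
\[
\Bigl(\int g\,(p-q)\Bigr)^2\le\frac23\,D(p\,|\,q)\int g^2\,(p+2q).
\]
\end{lemma}

\begin{proof}
The elementary inequality $r\log r-r+1\ge 3(r-1)^2/(2r+4)$ for $r\ge0$, familiar from the proof of Pinsker's inequality, gives $\int(p-q)^2/(p+2q)\le\frac23D(p\,|\,q)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Let $\rho$ be either the constant $1$, or $\varphi+\delta$, where $\varphi$ is a stationary ground state and $\delta>0$. For $n\ge1$ set
\[
w_n=K^n\rho,\qquad \pi_n^x(y)=\frac{k_n(x,y)\rho(y)}{w_n(x)},\qquad
\Theta_n(x)=\int k_n(x,y)e^{|y-x|/\sqrt n}\rho(y)\dd y .
\]
The fields $w_n$ and $\Theta_n$ are stationary, $w_n\le\Theta_n$, and $\|\Theta_n\|\le C\|\rho\|$ by \eqref{moment}. Each $\pi_n^x$ is a probability density. By (H2), a solution of polynomial growth satisfies
\begin{equation}\label{repr}
\frac{\psi(x)}{w_n(x)}=\int\frac\psi\rho\,\pi_n^x .
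\end{equation}

By (H1) and Harnack's inequality, $k(z,y)\rho(y)\le C\rho(z)\le C_0w_1(z)$ for a constant $C_0$. Applying $K^{n-1}$ in $z$ gives $\pi_n^x\le C_0$. We define
\[
e_n(x)=w_n(x)\int\pi_n^x\log\frac{C_0}{\pi_n^x}\ \ge0,\qquad
\kappa_n(x,x')=D\bigl(\pi_n^{x'}\,\big|\,\pi_{n+1}^x\bigr),
\]
\[
i_n(x)=\int k(x,x')w_n(x')\kappa_n(x,x')\dd x'\ \ge0 .
\]
The fields $e_n$ and $i_n$ are stationary.

\begin{lemma}\label{entropy}
We have
\begin{equation}\label{ent}
e_{n+1}=\bK e_n+i_n,\qquad e_n\le\frac d2\,w_n\log n+C\Theta_n .
\end{equation}
If $\rho=1$, then also $e_n\le Cw_n\log(n+1)$.
\end{lemma}

\begin{proof}
For each probability density $\gamma$ we have $\int\pi\log(1/\pi)\le\int\pi\log(1/\gamma)$. The choice $\gamma(y)=c\,n^{-d/2}e^{-|y-x|/\sqrt n}$ gives the inequality in \eqref{ent}.

If $\rho=1$, then (H1) gives $\int e^{|y-x|}\pi_n^x\le Ce^{Cn}$. By Jensen's inequality, $\int|y-x|\pi_n^x\le Cn$. The choice $\gamma(y)=c\,n^{-d}e^{-|y-x|/n}$ now gives the last assertion.

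Finally, the semigroup property gives $w_{n+1}(x)\pi_{n+1}^x=\int k(x,x')w_n(x')\pi_n^{x'}\dd x'$. Therefore
\[
e_{n+1}(x)-Ke_n(x)=\int k(x,x')w_n(x')\int\pi_n^{x'}\Bigl(\log\frac{C_0}{\pi_{n+1}^x}-\log\frac{C_0}{\pi_n^{x'}}\Bigr)\dd y\dd x'=i_n(x).\qedhere
\]
\end{proof}

We shall also use the following form of Koml\'os' theorem.

\begin{lemma}[{\cite[Lemma A1.1]{DS}}]\label{komlos}
Let $f_j\ge0$ be measurable functions on a probability space. There are convex combinations $g_j\in\operatorname{conv}\{f_j,f_{j+1},\dots\}$ that converge almost everywhere in $[0,\infty]$.
\end{lemma}

\section{Proof of Theorems~\ref{main} and~\ref{linear}}\label{secpf}

We begin with the estimate that replaces the invariant measure. It does not use ergodicity.

\begin{lemma}\label{key}
Let $\rho=1$. For $N\ge2$,
\[
\sum_{n=1}^N\langle i_n,w_{n+1}\rangle\le C\log N .
\]
\end{lemma}

\begin{proof}
Denote the sum by $S$. By Lemma~\ref{entropy}, there is $\ell\le C\log N$ such that $0\le e_n\le\ell w_n$ for $n\le N+1$. Consider the form
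\[
Q(f,g)=\langle f,g\rangle-\langle\bK f,\bK g\rangle,
\]
which is nonnegative by Lemma~\ref{transfer}. We have $\|w_n\|\le1$ and
\[
\sum_nQ(w_n,w_n)=\sum_n\bigl(\|w_n\|^2-\|w_{n+1}\|^2\bigr)\le1 .
\]
By \eqref{ent},
\[
\|e_{n+1}\|^2-\|e_n\|^2+Q(e_n,e_n)=\langle i_n,e_{n+1}+\bK e_n\rangle\le2\ell\,\langle i_n,w_{n+1}\rangle .
\]
Summing over $n\le N$ gives $\sum_{n\le N}Q(e_n,e_n)\le2\ell S+\ell^2$. On the other hand,
\[
\langle i_n,w_{n+1}\rangle=\langle e_{n+1},w_{n+1}\rangle-\langle e_n,w_n\rangle+Q(e_n,w_n).
\]
We sum this identity and apply the Cauchy--Schwarz inequality for $Q$. This gives $S\le\ell+(2\ell S+\ell^2)^{1/2}$, and hence $S\le4\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\rho=1$. For a solution $\psi$ of polynomial growth, put
\[
\delta_n(\psi)=\int k(0,x')\,\Bigl|\psi(x')-\psi(0)\frac{w_n(x')}{w_{n+1}(0)}\Bigr|\dd x' .
\]
By \eqref{repr}, the absolute value equals $w_n(x')\,|\int\psi\,(\pi_n^{x'}-\pi_{n+1}^0)|$. Apply Lemma~\ref{CR}, and then the Cauchy--Schwarz inequality with respect to $k(0,x')w_n(x')\dd x'$. Since
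\[
\int k(0,x')w_n(x')\int\psi^2\bigl(\pi_n^{x'}+2\pi_{n+1}^0\bigr)\dd y\dd x'=3K^{n+1}(\psi^2)(0),
\]
we obtain
\begin{equation}\label{delta}
\delta_n(\psi)^2\le2\,i_n(0)\,K^{n+1}(\psi^2)(0).
\end{equation}

Let $n\ge3$, and put
\[
s=\sqrt{\frac{\log n}n},\qquad L=8d\Lambda+2,\qquad R_n=L\sqrt{n\log n},\qquad
t_n=\int_{|y|>R_n}k_{n+1}(0,y)|y|^2\dd y .
\]
For $|y|>R_n$ we have $|y|^2\le2s^{-2}e^{-sR_n}e^{2s|y|}\le2n^{1-L}e^{2s|y|}$. So \eqref{moment} gives $\|t_n\|\le C/n$. Since $i_n\le e_{n+1}\le Cw_{n+1}\log n$, it follows that $\E[i_nt_n]\le Cn^{-1}\log n$.

Lemma~\ref{key} implies that $\liminf_n n\langle i_n,w_{n+1}\rangle<\infty$. By Fatou's lemma, for almost every $\omega$ there are $n_j\to\infty$ along which
\begin{equation}\label{goodn}
n\,i_n(0)\,w_{n+1}(0)+\sqrt n\;i_n(0)\,t_n\quad\text{stays bounded.}
\end{equation}

Fix such an $\omega$, and let $\psi$ be any solution satisfying \eqref{growth}. Then $\sup_{B_{R_n}}\psi^2=o(n)$, and
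\[
K^{n+1}(\psi^2)(0)\le w_{n+1}(0)\sup_{B_{R_n}}\psi^2+C_\psi t_n .
\]
By \eqref{delta} and \eqref{goodn}, $\delta_{n_j}(\psi)\to0$. This means that
\[
\psi(0)\,\frac{w_{n_j}}{w_{n_j+1}(0)}\longrightarrow\psi\qquad\text{in }L^1\bigl(k(0,x')\dd x'\bigr).
\]
If $\psi(0)=0$, then $\psi\equiv0$. Hence the space in question has dimension at most one. If $\psi(0)>0$, then $\psi\ge0$ because $w_n>0$, and so $\psi>0$ by Harnack's inequality. The case $\psi(0)<0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
We first prove (ii). Take $\rho=1$. By Lemma~\ref{fixed} and the spectral theorem, $\|w_n\|\to0$. Along a subsequence, almost surely $w_n(x)\to0$ for almost every $x$. A bounded solution satisfies $|\psi|\le w_n\sup|\psi|$, so it vanishes.

If $|\psi|\le M(1+|x|)$, then $|\psi|\le K^n|\psi|\le M(1+|x|)w_n+C_nM$. The ergodic theorem gives
\[
\limsup_{R\to\infty}R^{-d-2}\int_{B_R}\psi^2\le CM^2\|w_n\|^2
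\]
for each $n$, which proves (ii).

We turn to (i). Take $\rho=\varphi+\delta$, with $\delta>0$ so small that $b:=\langle\rho,\varphi\rangle=1+\delta\,\E\varphi$ satisfies $b^3d<d+1$. Then $w_n\ge\varphi$ and $\langle w_n,\varphi\rangle=b$, and $w_n\to b\varphi$ in $L^2(\Omega)$.

\emph{Step 1: averaging over time.} Let $\mathbb M$ be the probability measure $\varphi(0)k(0,x')\varphi(x')\dd x'\dd\Prob$ on $\Omega\times\R^d$. Since $\bK\varphi=\varphi$, \eqref{ent} gives
\[
\sum_{n\le N}\int\kappa_n(0,x')\dd\mathbb M\le\sum_{n\le N}\langle i_n,\varphi\rangle\le\langle e_{N+1},\varphi\rangle\le\frac{bd}2\log N+O(1).
\]
Average over $\log N\le n\le N$ with weights proportional to $1/n$, and apply Lemma~\ref{komlos} three times. We obtain finitely supported probability measures $\mu_j$ on $\mathbb N$, with $\min\operatorname{supp}\mu_j\to\infty$, as follows. Write $[a_n]_j=\sum_n\mu_j(n)a_n$. Then almost everywhere
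\begin{equation}\label{limits}
\begin{gathered}
{}[n\kappa_n(0,x')]_j\to J(0,x'),\qquad \sup_j\,[\Theta_n+\Theta_{n+1}]_j<\infty,\\
[\,|w_n-b\varphi|+|w_{n+1}-b\varphi|\,]_j\to0,
\end{gathered}
\end{equation}
and $\int J\dd\mathbb M\le bd/2$. Here Fatou's lemma was used to bound the limits. Extend $J$ to pairs $(x,x')$ by stationarity. For almost every $\omega$, the statements \eqref{limits} then hold at almost every point $x$ and almost every pair $(x,x')$.

Let $p(x,y)=k(x,y)\varphi(y)/\varphi(x)$. This is a Markov kernel. The corresponding operator $\mathbf pf=\varphi^{-1}\bK(\varphi f)$ on $\Omega$ preserves the probability measure $\varphi^2\Prob$, and it is ergodic by Lemma~\ref{fixed}. Put $\bar J(x)=\int p(x,x')J(x,x')\dd x'$. By Hopf's ergodic theorem for Markov operators \cite{Kr}, almost surely and for almost every $x$,
\begin{equation}\label{hopf}
\frac1n\sum_{s=0}^n\mathbf p^s\bar J(x)\longrightarrow\E[\varphi^2\bar J]=\int J\dd\mathbb M\le\frac{bd}2 .
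\end{equation}
Fix an $\omega$ for which all this holds. Fix also a point $x_0$ at which \eqref{limits} and \eqref{hopf} hold, and such that \eqref{limits} holds at $(x_0,x')$ for almost every $x'$.

\emph{Step 2: a quadratic form independent of the base point.} Let $E$ be a finite-dimensional space of solutions of growth $O(|x|)$, with $E\cap\R\varphi=\{0\}$. For $\psi\in E$, the function $g=\psi/\rho$ has at most linear growth, because $\rho\ge\delta$. Define quadratic forms on $E$ by
\[
B_n^x(\psi)=\frac1n\int g^2\pi_n^x,\qquad \tilde B_n^x(\psi)=\frac1n\int g^2\pi_{n+1}^x .
\]
For $m=2,4$ we have $\int|g|^m\pi_n^x\le C_{\psi,x}\,n^{m/2}\,\Theta_n(x)$. So the forms $[\tilde B_n^{x_0}]_j$ are bounded, and after passing to a subsequence they converge to a form $B$. Lemma~\ref{CR}, applied to $g^2$, gives
\[
|B_n^{x'}(\psi)-\tilde B_n^x(\psi)|\le C_{\psi,x,x'}\,\kappa_n(x,x')^{1/2}\bigl(\Theta_n(x')+\Theta_{n+1}(x)\bigr)^{1/2}.
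\]
By \eqref{limits} we have $[\kappa_n]_j\to0$, so the average of the right side tends to zero. Taking $x=x_0$, we get $[B_n^{x'}]_j\to B$ for almost every $x'$. It then follows that $[\tilde B_n^x]_j\to B$ for almost every $x$.

Now apply Lemma~\ref{CR} to $g$ itself. By \eqref{repr},
\[
\Bigl|\frac{\psi(x')}{w_n(x')}-\frac{\psi(x)}{w_{n+1}(x)}\Bigr|\le\bigl(2n\kappa_n(x,x')\bigr)^{1/2}\Bigl(\frac{B_n^{x'}(\psi)+2\tilde B_n^x(\psi)}3\Bigr)^{1/2}.
\]
Average over $n$, use the Cauchy--Schwarz inequality, and let $j\to\infty$. On the left we use $w_n\ge\varphi$ and the last statement in \eqref{limits}. With $h=\psi/\varphi$ we obtain, for almost every $(x,x')$ and all $\psi\in E$,
\begin{equation}\label{lip}
\bigl(h(x')-h(x)\bigr)^2\le2b^2J(x,x')\,B(\psi).
\end{equation}
In particular, $B$ is positive definite on $E$.

If $\psi=o(|x|)$, then $g^2\le\varepsilon|y|^2+C_\varepsilon$ for each $\varepsilon>0$, and so $B(\psi)=0$. Hence every solution of growth $o(|x|)$ belongs to $\R\varphi$.

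\emph{Step 3: the trace.} Let $\psi_1,\dots,\psi_m$ be a $B$-orthonormal basis of $E$, and put $h_l=\psi_l/\varphi$. Maximizing \eqref{lip} over the unit sphere of $B$ gives
\[
\sum_{l=1}^m\bigl(h_l(x')-h_l(x)\bigr)^2\le2b^2J(x,x').
\]
Let $X_n$ be the Markov chain with kernel $p$ started at $x_0$, with expectation $\mathbf E$. By (H2), each $h_l(X_n)$ is a martingale. Hence
\[
\sum_l\mathbf E\,h_l(X_{n+1})^2\le\sum_lh_l(x_0)^2+2b^2\sum_{s=0}^n\mathbf p^s\bar J(x_0).
\]
Since $\rho\ge\varphi$ and $w_{n+1}\ge\varphi$, we also have
\[
n\tilde B_n^{x_0}(\psi_l)=\frac{K^{n+1}(\psi_l^2/\rho)(x_0)}{w_{n+1}(x_0)}\le\frac{K^{n+1}(\varphi h_l^2)(x_0)}{\varphi(x_0)}=\mathbf E\,h_l(X_{n+1})^2 .
\]
Divide by $n$, sum over $l$, average, and use \eqref{hopf}. We find
\[
m=\sum_lB(\psi_l)\le b^3d<d+1 .
\]
Thus $\dim E\le d$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
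(i) Apply Theorem~\ref{main} on the invariant event $\{\lambda_0(P_\omega)\ge0\}$, if it has positive probability.

(ii) The operator $P=-\Delta+\Delta\sigma/\sigma$ is ergodic and nonnegative, and $P(\sigma h)=0$. If there is no stationary ground state, Theorem~\ref{linear}(ii) gives $h=0$. Otherwise $\sigma h$ is a multiple of $\varphi$, and it suffices to show that $\sigma/\varphi$ is constant. For $t>0$, the function $f=\min\{\sigma,t\varphi\}$ lies in $L^2(\Omega)$, and $\bK f\le f$ by (H2). Pairing with $\varphi$ shows that $\bK f=f$, so $f\in\R\varphi$. Since $t$ is arbitrary, $\sigma/\varphi$ is constant.

(iii) Let $\Omega$ be the weak$^*$ closure in $L^\infty(\R^d)$ of the translates of $V$. It is compact and metrizable, and $-\Delta+W\ge0$ for all $W\in\Omega$. Let $F$ be the set of $W\in\Omega$ that admit a solution as in the statement with $z=0$. By interior elliptic estimates, $F$ is closed.

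If the assertion failed, we would have $|Z\cap B_{R_j}(y_j)|\ge c|B_{R_j}|$ for some $c>0$, $y_j\in\R^d$ and $R_j\to\infty$. Average the point masses at $V(\cdot+z)$ over $z\in B_{R_j}(y_j)$, and take a weak limit. This is an invariant probability measure on $\Omega$ that gives $F$ mass at least $c$. That contradicts Theorem~\ref{main}.
\end{proof}

The following example shows that Theorem~\ref{main} cannot be reduced to the case of a stationary ground state.

\begin{example}\label{ex}
Choose $L_k\ge2^{2^k}$ with $L_{k+1}\ge2L_k$ and with rationally independent reciprocals. Let $\theta_k$ be independent uniform angles, and put
\[
U(x)=\sum_{k\ge1}\bigl(\cos(\theta_k+x_1/L_k)-\cos\theta_k\bigr),\qquad V=\Delta U+|\nabla U|^2 .
\]
Then $V$ is almost periodic and ergodic. The function $e^U=O(\log^3|x|)$ is a positive solution. By Theorem~\ref{main}, it almost surely spans the solutions satisfying \eqref{growth}.

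Suppose a stationary ground state $\varphi$ existed. Theorem~\ref{linear} would give $U(x)=\log\varphi(x)-\log\varphi(0)$, so the laws of $U(x)$ would be tight. But $U(x)$ is a sum of independent, centered, uniformly bounded variables. Its variance $\sum_k(1-\cos(x_1/L_k))$ is unbounded in $x$, by Kronecker's theorem. The central limit theorem therefore excludes tightness.
\end{example}

\section{Proof of Theorem~\ref{sharp}}\label{secex}

It suffices to take $d=3$, since we may add dummy variables. In both examples $V=\Delta\sigma/\sigma$ for a smooth $\sigma>0$. Hence $-\Delta+V\ge0$, and $\sigma h$ is a solution exactly when $\nabla\cdot(\sigma^2\nabla h)=0$. We call such an $h$ \emph{$\sigma$-harmonic}.

\begin{lemma}\label{chain}
Let $Q=I_1\times I_2\times I_3$ be a cube of side $L$, and let $S_a,S_a'\subset I_a$ have measure at least $fL$, for $a=1,2,3$. Let $G$ be the set of $x\in Q$ such that $x_a\in S_a\cup S_a'$ for at least two indices $a$. Then, for $v\in H^1(Q)$,
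\[
\bigl|\avg_{S_1\times S_2\times S_3}v-\avg_{S_1'\times S_2'\times S_3'}v\bigr|^2\le9L^2f^{-2}\avg_Q\bigl(\mathbf 1_G|\nabla v|^2\bigr).
\]
\end{lemma}

\begin{proof}
Replace $S_a$ by $S_a'$ for one index at a time. Each replacement changes the average by at most the mean of $\int_{I_a}|\partial_av|$ over the other two coordinates. All the segments involved lie in $G$. By the Cauchy--Schwarz inequality, this mean is at most $Lf^{-1}(\avg_Q\mathbf 1_G|\nabla v|^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
We build infinitely many disjoint networks of tubes on which $\sigma$ is large. Each network will carry its own $\sigma$-harmonic function.

\emph{Step 1: the line.} Let $L_2=1$ and $L_{k+1}=k^3L_k$, and let $\Omega_1$ be the inverse limit of the circles $\R/L_k\Z$. With Haar measure, its translation flow is ergodic. A point of $\Omega_1$ determines nested partitions of $\R$ into \emph{$k$-cells} of length $L_k$, for $k\ge2$.

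Number the $k$-cells inside each $(k+1)$-cell from $1$ to $k^3$. If $j\le k$, call the $j$th one \emph{marked with color $j$}. The $k$-cells containing $0$ are marked independently, with probabilities $k^{-2}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{BC}
[-L_k,L_k]\text{ meets no marked $k$-cell for all large }k .
\end{equation}
A marked cell is \emph{maximal} if it lies in no larger marked cell. A cell is \emph{free} if it is unmarked and lies in no marked cell. The $k$-cell containing $0$ is free with probability $\prod_{l\ge k}(1-l^{-2})\ge1/2$.

Let $a_k=\log(k^{11}L_k)$. On each maximal $k$-cell $I$ of color $j$, set
\[
u_j(t)=\min\{a_k,\operatorname{dist}(t,\partial I)\},
\]
and set $u_j=0$ elsewhere. The functions $u_j$ are $1$-Lipschitz, and the sets $\{u_j>0\}$ are disjoint. By \eqref{BC}, $\sup_je^{u_j(t)}=O(|t|\log^{11}|t|)$.

\emph{Step 2: the operator.} On $\Omega=\Omega_1^3$ take three independent copies $u_j^1,u_j^2,u_j^3$ of this construction. The product action of $\R^3$ is ergodic. Let $U_j(x)$ be the median of $u_j^1(x_1),u_j^2(x_2),u_j^3(x_3)$.

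If $U_j(x)>0$, then two of the three coordinates have color $j$. So the sets $\{U_j>0\}$ are disjoint, and $U=\sum_jU_j$ is $1$-Lipschitz. Put $\sigma=\exp(U*\eta)$, where $\eta$ is a standard mollifier supported in $B_1$. Then $V=\Delta\sigma/\sigma$ is smooth, bounded and stationary. Moreover $e^{U-1}\le\sigma\le e^{U+1}$, so $\sigma=O(|x|\log^{11}|x|)$.

Put $\chi_j=\min\{U_j,1\}$. Its gradient vanishes almost everywhere outside $\{U\le1\}$, so $\sigma^2|\nabla\chi_j|^2\le C$.

\emph{Step 3: approximate solutions.} An \emph{$n$-cube} is a product of three $n$-cells. It is free if all three cells are free. Define $h_j^n$ to be $\sigma$-harmonic in each free $n$-cube, with boundary values $\chi_j$, and equal to $\chi_j$ elsewhere. Then $h_j^n$ is stationary and $0\le h_j^n\le1$. By the Dirichlet principle in each cube, $v=h_j^n-\chi_j$ satisfies
\begin{equation}\label{energy}
\E[\sigma^2|\nabla v|^2]\le C .
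\end{equation}
Here and below we use that the mean of a stationary field equals the mean of its average over the cube of a given level that contains $0$.

Let $k\ge i$ be so large that $a_k\le L_k/4$. In each coordinate, consider the union of the middle halves of the maximal $k$-cells of color $i$. Let $\mathcal S_{k,i}\subset\R^3$ be the product of these three sets. On $\mathcal S_{k,i}$ we have $\chi_j=\delta_{ij}$. For a stationary field $f$, write $f_{k,i}=\E[f(0)\mid0\in\mathcal S_{k,i}]$.

The sets $\mathcal S_{k,i}$ and $\mathcal S_{k+1,i}$ lie in the union of the free $(k+2)$-cubes. In each such cube, their factors occupy fixed fractions of the sides, and these fractions are at least $ck^{-3}$. On the corresponding set $G$ of Lemma~\ref{chain}, two coordinates have $u_i\ge a_k$, so $U\ge a_k$. We apply that lemma in the $(k+2)$-cube containing $0$, conditioned to be free. By \eqref{energy},
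\[
|v_{k,i}-v_{k+1,i}|^2\le CL_{k+2}^2\,k^6e^{-2a_k}\le Ck^{-4}.
\]
For $k\ge n$, the set $\mathcal S_{k,i}$ lies outside the free $n$-cubes, so $v_{k,i}=0$. Summing the increments gives, uniformly in $n$,
\begin{equation}\label{colors}
|(h_j^n)_{k,i}-\delta_{ij}|\le C/k .
\end{equation}

\emph{Step 4: the limit.} By the Borel--Cantelli lemma, almost surely the $n$-cubes containing $0$ are eventually free and exhaust $\R^3$. By Lemma~\ref{komlos}, suitable convex combinations of the $h_j^n$ converge almost surely to a stationary field $h_j$ with values in $[0,1]$. This field is $\sigma$-harmonic on $\R^3$, and it satisfies \eqref{colors}.

Letting $k\to\infty$ in \eqref{colors} shows that the $h_j$ are linearly independent in $L^\infty(\Omega)$. For each $m$, the space of linear relations among the functions $h_1,\dots,h_m$ on $\R^3$ is a translation-invariant random subspace of $\R^m$. By ergodicity it is deterministic, hence trivial. So the functions $\sigma h_j$ are almost surely linearly independent solutions. They are positive by Harnack's inequality, and they are bounded by $\sigma$.
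\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
As in the examples of \cite{Ba}, we separate two transient regions by a wall of low conductivity. Here the wall must also be repeated periodically.

Let $e=(1,1,1)/\sqrt3$. Choose an even smooth function $\beta\ge0$ supported in $\{\frac14<|x|<2,\ |x\cdot e|<|x|/2\}$, with $\beta\ge1$ on $\{\frac12\le|x|\le1,\ |x\cdot e|\le|x|/4\}$. With $L_k=4^{k+4}$, put
\[
U(x)=-\sum_{k\ge1}k\sum_{z\in L_k\Z^3}\beta\bigl(2^{-k}(x-z)\bigr),\qquad\sigma=e^U\le1 .
\]
The sum is locally finite, and $\sigma$ is even. The $k$th term is periodic, and its first and second derivatives are $O(k2^{-k})$. Thus $V=\Delta U+|\nabla U|^2$ is limit-periodic.

Let $\chi$ be an odd Lipschitz function with $|\chi|\le1$, equal for $|x|\ge1$ to the truncation of $4x\cdot e/|x|$ to $[-1,1]$. Where $\nabla\chi\ne0$ and $2^{k-1}\le|x|\le2^k$, we have $\sigma\le e^{-k}$. Hence
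\[
\int\sigma^2|\nabla\chi|^2\le C+C\sum_k2^ke^{-2k}<\infty .
\]
Let $h_R$ be $\sigma$-harmonic in $B_R$ with boundary values $\chi$. It is odd and $|h_R|\le1$. The function $v_R=\chi-h_R$, extended by zero, satisfies $\int\sigma^2|\nabla v_R|^2\le C$.

Let $S_j$ be the set of $t\in[2^j,2^{j+1}]$ such that $|t-mL_k|>2^{k+1}$ for all $k,m\ge1$. The excluded set has measure at most $\sum_k(2^{j+2}/L_k)2^{k+2}\le2^j/16$. We apply Lemma~\ref{chain} in $Q=[2^j,2^{j+2}]^3$, with the sets $S_j$ and $S_{j+1}$.

We claim that $\sigma=1$ on $G$. On $Q$ we have $x\cdot e\ge|x|/\sqrt3$. So $\chi=1$ on $Q$, and the terms with $z=0$ vanish there. Suppose that $x\in Q$ and $|x-z|<2^{k+1}$ for some nonzero $z\in L_k\Z^3$. Then each coordinate of $x$ is at least $|x|/(4\sqrt3)>2^{k+1}$. Hence each coordinate of $z$ is a positive multiple of $L_k$, and $x\notin G$. This proves the claim.

The lemma now gives $|\avg_{S_j^3}v_R-\avg_{S_{j+1}^3}v_R|\le C2^{-j/2}$. Since $v_R$ has compact support, it follows that $|\avg_{S_j^3}v_R|\le C2^{-j/2}$, uniformly in $R$. Let $h$ be a locally uniform limit of a subsequence of the $h_R$. Then $h$ is odd and $\sigma$-harmonic, and $\avg_{S_j^3}h\ge1/2$ for large $j$. So $\sigma h$ is a bounded sign-changing solution.
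\end{proof}

\section{Open problems}\label{secopen}

Theorems~\ref{main} and~\ref{sharp} leave a logarithmic gap around linear growth. Theorem~\ref{linear} treats linear growth when a stationary ground state exists.

\begin{problem}
Let $P$ be ergodic and nonnegative, with no stationary ground state. Do the solutions of growth $O(|x|)$ almost surely form a space of dimension at most one?
\end{problem}

The potential in Theorem~\ref{sharp}(ii) has infinitely many independent frequencies or, equivalently here, periods that tend to infinity. Finitely many frequencies may be more rigid.

\begin{problem}
Let $d\ge3$, and let $V$ be real-analytic and quasi-periodic with Diophantine frequencies. Is the answer to Problem~\ref{p1} affirmative for every phase, and not only for almost every phase?
\end{problem}

\end{document}
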